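\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,natbib}

\title{The Price of Properly Learning Gaussian Mixtures\\ in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\NP}{\mathcal{NP}}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
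We prove that mixtures of $k$ axis-aligned Gaussians in $\rr^4$ cannot be properly learned to statistical distance $\eps$ in time $\poly(k,1/\eps)$ unless $\NP=\RP$. This holds when the samples come exactly from such a mixture, and it survives a polynomial increase in the number of components. For every fixed $d\ge4$, an efficient learner needs more than $k/\eps^{\alpha_d}$ components, where $\alpha_d>0$ and $\alpha_d=1-O(1/d)$. The bound applies even if the learner may use arbitrary Gaussians or log-concave densities.

We also give a polynomial time algorithm, in every fixed dimension, that outputs $(k/\eps)\cdot\mathrm{polylog}(k/\eps)$ axis-aligned Gaussians. This improves the $O(k/\eps^3)$ bound of Bhaskara, Suresh and Zadimoghaddam. Together, the two results show that the optimal exponent of $1/\eps$ over all fixed dimensions is $1$.
\end{abstract}

\section{Introduction}

\emph{Proper learning} of Gaussian mixtures is the following task: given samples from a mixture $f$ of $k$ Gaussians in $\rr^d$, find a mixture $g$ of $k$ Gaussians with $\norm{f-g}_1\le\eps$. Recovering the true components can take exponentially many samples in $k$, already on the line~\citep{MV10}, whereas polynomially many samples suffice for proper learning. The obstacle is computation. The known proper learners take time exponential in $k$ \citep{FSO06,DK14,LS17}.

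\citet{BSZ15} asked for an efficient proper learner when $d$ is constant and $k$ is arbitrary. For axis-aligned Gaussians they obtained polynomial time by allowing $O(k/\eps^3)$ components in the output. For $d=1$, \citet{LLM22} reduced this to $k\cdot\mathrm{polylog}(k/\eps)$, and conjectured that some increase is unavoidable. We show that from dimension four on, a \emph{polynomial} increase is unavoidable.

\begin{theorem}\label{thm:hard-informal}(Informal)
There is an absolute constant $C$ such that the following holds for every fixed $d\ge4$, with $\alpha_d=(d-2)/(d+C)$. Unless $\NP=\RP$, no $\poly(k,1/\eps)$ time algorithm can take samples from a mixture of $k$ axis-aligned Gaussians in $\rr^d$ and return an $\eps$-close mixture of at most $k/\eps^{\alpha_d}$ Gaussians.
\end{theorem}

The theorem involves no noise, and the learner may draw any polynomial number of samples. Its components may have arbitrary covariances, and indeed may be any efficiently computable densities with convex superlevel sets. In the hard instances $k\le\poly(1/\eps)$, so returning $k^{1+c}$ components is also hard for some $c=c(d)>0$. The same goes for \emph{model selection}, that is, for estimating how many components are needed to fit a given density. The formal statements are Theorem~\ref{thm:gap} and Corollary~\ref{cor:learn}.

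\subsubsection*{Earlier lower bounds}
Maximum likelihood estimation for mixtures of spherical Gaussians is $\NP$-hard \citep{TD18}, but the hard data sets are not samples from a mixture. The statistical query and cryptographic lower bounds of \citet{DKS17} and \citet{BRST21} do concern true mixtures, but they need the dimension to grow. \citet{AB25} prove $\NP$-hardness of exact decomposition of a function on a graph into functions with contractible superlevel sets. The lower bounds of \citet{BSZ15} are for general nonnegative linear systems, whose columns are not Gaussians. We know of no earlier hardness result for properly learning a noiseless Gaussian mixture in fixed dimension, even with exactly $k$ output components.

\paragraph{Proper vs improper learning.}
The hardness comes entirely from the size of the output. Density estimation takes polynomial time in our setting \citep{BSZ15}, and for a common spherical covariance it does so in any dimension \citep{DD26}. A learner can therefore be assumed to know $f$ to far better accuracy than $\eps$. A reduction must write down this density without knowing its components, and it must hide every decomposition of comparable size.

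\paragraph{Is the exponent optimal?}
For large $d$ it nearly is, by our second result.

\begin{theorem}\label{thm:alg-informal}(Informal)
For every fixed $d$ there is a $\poly(k,1/\eps)$ time algorithm that takes samples from a mixture of $k$ axis-aligned Gaussians in $\rr^d$ and returns an $\eps$-close mixture of $O\big(\frac k\eps\log^{5d/2}\frac k\eps\big)$ axis-aligned Gaussians.
\end{theorem}

So $\tilde O(k/\eps^{\alpha})$ components are achievable in all fixed dimensions if and only if $\alpha\ge1$, assuming $\NP\ne\RP$. Our lower bound does not cover $d\le3$. In particular, it does not settle the univariate conjecture of \citet{LLM22}.

Section~\ref{sec:sparse} constructs hard linear systems, and Section~\ref{sec:lower}, the main part of the paper, turns them into densities. Section~\ref{sec:alg} contains the algorithm and can be read independently.

\subsection{Basic notation}
We write $[n]=\{1,\dots,n\}$ and $t_+=\max(t,0)$, and $\TV$ is total variation distance. For a function $g\ge0$ and a set $S$, we write $g(S)=\int_S g$. A \emph{box} is a product of bounded intervals. A function $G:\rr^d\to[0,\infty)$ is \emph{unimodal} if all sets $\{G\ge t\}$ are closed and convex. Such a function attains its maximum on every compact set. Every log-concave density has a unimodal version. Constants hidden in $O(\cdot)$ are absolute in Section~\ref{sec:sparse} and may depend on $d$ afterwards. The constants $C,C_0,C_1,C_2$ are always absolute.

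\section{Approximate sparse solutions}\label{sec:sparse}

\subsection{Outline}
We need linear systems whose sparse solutions are hard to find even approximately, with a nearly tight relation between the loss in sparsity and the $\ell_1$ error. It is convenient to put them in the following form.

\begin{defn}
A \emph{covering system} has variables $x_1,\dots,x_N\in[0,1]$. A \emph{literal} is $x_v$ or $1-x_v$. Each constraint requires a sum of at most three literals, of distinct variables, to be at least a \emph{demand} $b\in\{1,2\}$, where $b$ is at most the number of literals. Each variable occurs in one, two or three constraints. Some variables are \emph{counted}, and each of these occurs exactly once, as the literal $x_v$. The \emph{shortfall} of a constraint is $(b-\text{sum})_+$, and $\viol(x)$ is the total shortfall.
\end{defn}

We reduce from \textsc{Exact Cover} \citep{Karp72}: given $S_1,\dots,S_n\subseteq U\subseteq[n]$, does some subfamily partition $U$? By padding with empty sets, we may assume that $n$ is a large power of two.

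\begin{theorem}\label{thm:system}
There is a constant $C_1$ such that for every fixed $r\ge2$, a polynomial time reduction maps an \textsc{Exact Cover} instance to integers $n\le Q\le\poly(n)$ and $1\le s\le Q^{2r}$, and a covering system with $N\le sQ^{r+C_1}$ variables, such that:
\begin{itemize}
\item \textsc{Yes} case: some $x\in\{0,1\}^N$ has $\viol(x)=0$ and at most $s$ counted variables equal to $1$.
\item \textsc{No} case: for every $x\in[0,1]^N$ and every set $S$ of at most $sQ^{r-1}$ counted variables,
\[ \viol(x)+\sum_{\text{counted }v\notin S}x_v\ \ge\ sQ^{-C_1}. \]
\end{itemize}
\end{theorem}

We encode a cover by tables of Reed--Solomon evaluations that are tied together by linear equations. Tables of this kind underlie recent polynomial-factor hardness results for lattices and codes; see \citet{HS26} and \citet{Gao26}. We give a self-contained version for nonnegative tables with $\ell_1$ errors. In the \textsc{No} case it forces some tables to be spread out. Composing it with itself $r$ times then multiplies the spread.

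\subsection{Evaluation tables}
Let $Q>n$ be a prime and $\ff=\ff_Q$. Put $P_i(t)=\sum_{e\in S_i}t^e$ and $P_*(t)=\sum_{e\in U}t^e$. Then $I\subseteq[n]$ is an exact cover if and only if $\sum_{i\in I}P_i=P_*$ in $\ff[t]$. Take a complete binary tree with leaves $[n]$. For a node $v$, let $\cP_v$ be the set of all subset sums of the polynomials $P_i$ with $i$ below $v$.

A \emph{table} is a probability distribution. For all $t,t'\in\ff$ we have a table $Y_v^{t,t'}$ on $\ff^2$ at every node $v$, and tables $Z_v^t$ on $\ff^2$ and $W_v^{t,t'}$ on $\ff^4$ at every internal node. Each leaf $i$ also has one table $X_i$ on $\{0,1\}$. The \emph{relations} among them are as follows.
\begin{enumerate}
\item At a leaf $i$, $Y_i^{t,t'}$ is the law of $(\xi P_i(t),\xi P_i(t'))$ for $\xi\sim X_i$.
\item Let $v$ have children $u,u'$, and let $(a,b,a',b')\sim W_v^{t,t'}$. The laws of
\[ (a,a'),\quad (b,b'),\quad (a+b,a'+b'),\quad (a,b),\quad (a',b') \]
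are $Y_u^{t,t'}$, $Y_{u'}^{t,t'}$, $Y_v^{t,t'}$, $Z_v^t$ and $Z_v^{t'}$ respectively.
\item At the root, $Y^{t,t'}$ is the point mass at $(P_*(t),P_*(t'))$.
\end{enumerate}
Evaluating the partial sums of an exact cover gives point masses that satisfy all relations. We call them the \emph{honest} tables.

Write $D_{u,t}$ and $D_{u',t}$ for the two marginals of $Z_v^t$. A \emph{test} is a pair $\theta=(u,t)$ with $u$ not the root. Let $\Theta$ be the set of tests, so $|\Theta|<2nQ$.

\begin{lemma}\label{lem:spread}
Let $\kappa=n^{-C_0}$ for a large enough constant $C_0$, and let $Q\ge1/\kappa$. Suppose that every relation holds up to $\ell_1$ error $\kappa$, and that
\[ \E_{\theta\in\Theta}\sum_{a\in\ff}\min\big(D_\theta(a),1/Q\big)\le\kappa. \]
Then there is an exact cover.
\end{lemma}
\begin{proof}
Fix a non-root node $u$. Let $H_t=\{a:D_{u,t}(a)\ge1/Q\}$ and $\kappa'=2n\kappa$. The hypothesis gives
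\begin{equation}\label{eq:heavy}
\E_t|H_t|\le\kappa'Q,\qquad \E_t\,D_{u,t}(\ff\setminus H_t)\le\kappa'.
\end{equation}
Let $\cL_u$ consist of the $P\in\cP_u$ with $P(t)\in H_t$ for at least half of all $t$. We bound $\ell=|\cL_u|$ by the usual Johnson argument. Let $M(t,a)$ be the number of $P\in\cL_u$ with $P(t)=a$. There are at most $\kappa'Q^2$ pairs $(t,a)$ with $a\in H_t$, and $M$ sums to at least $\ell Q/2$ over them. Distinct polynomials agree in at most $n$ points, so $\sum M^2\le\ell Q+\ell^2n$. By Cauchy--Schwarz, $\ell^2/4\le\kappa'(\ell Q+\ell^2n)$. Since $\kappa'n\le1/8$, we get $\ell\le8\kappa'Q$.

Let $\dec_{u,t}(a)$ be the member of $\cL_u$ with value $a$ at $t$ if there is exactly one, and the zero polynomial otherwise. For each $P\in\cL_u$,
\begin{equation}\label{eq:decode}
\Pr_t\big[\dec_{u,t}(P(t))\ne P\big]\le\ell n/Q\le16n^2\kappa.
\end{equation}

Define $e_v$ as the minimum, over distributions $\mu_v$ on $\cP_v$, of the average over $t,t'$ of the total variation distance between $Y_v^{t,t'}$ and the law of $(P(t),P(t'))$ for $P\sim\mu_v$. At a leaf, $e_v\le\kappa$. Let $v$ have children $u,u'$, and put $e=e_u+e_{u'}+n^2\kappa$. We claim that $e_v=O(e)$.

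Draw $t,t'$ uniformly and then $(a,b,a',b')\sim W_v^{t,t'}$. The law of $(t,t',a,a')$ is within $O(e)$ of that of $(t,t',P(t),P(t'))$, where $P\sim\mu_u$ is independent of $t,t'$. By \eqref{eq:heavy}, $\Pr[a\notin H_t]=O(e)$. Hence $\Pr[P(t)\notin H_t]=O(e)$, and so $\Pr[P\notin\cL_u]=O(e)$. By \eqref{eq:decode}, with probability $1-O(e)$ the polynomials $\dec_{u,t}(a)$ and $\dec_{u,t'}(a')$ coincide and take the values $a,a'$ at $t,t'$. The same holds for $u'$ and $b,b'$. Set
\[ R=\dec_{u,t}(a)+\dec_{u',t}(b),\qquad R'=\dec_{u,t'}(a')+\dec_{u',t'}(b'). \]
Both lie in $\cP_v$. With probability $1-O(e)$,
\begin{equation}\label{eq:agree}
R=R'\qquad\text{and}\qquad (R(t),R(t'))=(a+b,a'+b').
\end{equation}
Let $\nu_t$ be the law of $R$ when $(a,b)\sim Z_v^t$. Given $t,t'$, the laws of $R$ and $R'$ are within $\kappa$ of $\nu_t$ and $\nu_{t'}$. The first part of \eqref{eq:agree} gives $\E_{t,t'}\TV(\nu_t,\nu_{t'})=O(e)$. By convexity, $\mu=\E_{t'}\nu_{t'}$ satisfies $\E_t\TV(\nu_t,\mu)=O(e)$. The second part of \eqref{eq:agree} now shows that $\mu$ witnesses $e_v=O(e)$.

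The tree has depth $\log_2n$, so $e_{\rm root}\le n^{O(1)}\kappa$, with an exponent independent of $C_0$. For large $C_0$ we get $\Pr[P(t)=P_*(t)]\ge1/2>n/Q$, where $P\sim\mu_{\rm root}$ and $t$ is uniform. Hence $P_*\in\cP_{\rm root}$.
\end{proof}

\subsection{Amplification}
A \emph{copy} consists of a nonnegative variable for every table entry and one more, the \emph{mass} $w$. Its equations say that every table sums to $w$ and that the relations hold entry by entry, with the point mass at the root multiplied by $w$. The \emph{residual} $\res$ of a set of equations is the sum of their absolute errors.

\begin{lemma}\label{lem:copy}
If there is no exact cover, then every assignment to a copy and every $\lambda>0$ satisfy
\[ \E_\theta\sum_a\min\big(D_\theta(a),\lambda/Q\big)\ \ge\ \frac\kappa2\min(w,\lambda)-\res. \]
\end{lemma}
\begin{proof}
This is trivial if $\res\ge\kappa w/2$. Otherwise every table has sum at least $w/2>0$. Divide each table by its sum, and let $\bar D_\theta$ be the resulting marginals. Each relation now holds up to error $\res/w\le\kappa$. By Lemma~\ref{lem:spread}, $\E_\theta\sum_a\min(\bar D_\theta(a),1/Q)>\kappa$. Finally, $\min(D_\theta(a),\lambda/Q)\ge\frac12\min(w,\lambda)\min(\bar D_\theta(a),1/Q)$.
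\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Choose the prime $Q$ between $2(2/\kappa)^r$ and $4(2/\kappa)^r$, and put $s=|\Theta|^r\le Q^{2r}$. For $\theta\in\Theta^r$, $0\le i\le r$ and $a\in\ff^i$, introduce a variable $w(\theta,a)$. For $1\le i\le r$, introduce one copy for each pair $(\theta_{-i},a_{<i})$, where $\theta_{-i}$ is $\theta$ with its $i$th entry deleted. Besides the equations of the copies, require $w(\theta,\emptyset)=1$ and
\[ w(\theta,a_{<i})=\text{the mass of copy }(\theta_{-i},a_{<i}),\qquad w(\theta,a_{\le i})=D_{\theta_i}(a_i)\text{ in that copy}. \]
Call $w(\theta,a)$ \emph{final} if $a\in\ff^r$.

In the \textsc{Yes} case, let $w(\theta,a)$ be $1$ if each $a_j$ is the honest outcome of test $\theta_j$, and $0$ otherwise. Copies of mass $1$ get the honest tables, and the others are zero. All equations hold, and exactly $s$ final variables equal $1$.

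In the \textsc{No} case, take any nonnegative assignment and consider the potential
\[ \Phi_i=\sum_{\theta\in\Theta^r}\sum_{a\in\ff^i}\min\big(w(\theta,a),Q^{-i}\big). \]
Let $\res_i$ be the residual of the equations introduced at level $i$. Then $\Phi_0\ge s-\res_0$. Summing Lemma~\ref{lem:copy} with $\lambda=Q^{1-i}$ over the copies at level $i$ gives $\Phi_i\ge\frac\kappa2\Phi_{i-1}-|\Theta|\res_i$. Thus $\Phi_r\ge2s/Q-Q^2\res$. A set $S$ of at most $sQ^{r-1}$ final variables contributes at most $s/Q$ to $\Phi_r$. Therefore
\begin{equation}\label{eq:nocase}
\res+(\text{sum of the final variables outside }S)\ \ge\ sQ^{-3}.
\end{equation}

It remains to produce a covering system. The equations have $sQ^{r+O(1)}$ terms in total, and each variable occurs $Q^{O(1)}$ times. Introducing partial sums reduces them to the forms $z=x+y$, $z=x$, $z=0$ and $z=1$. The new residual is at least the old one, and the partial sums are $0$ or $1$ in the \textsc{Yes} case. The error $|z-x-y|$ is the total shortfall of
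\[ x+y+(1-z)\ge1\qquad\text{and}\qquad(1-x)+(1-y)+z\ge2, \]
and the other forms are expressed similarly. For each final variable $w$, add a counted variable $y$ and the constraint $y+(1-w)\ge1$. Lastly, replace each variable having several occurrences by one clone per occurrence, and join its clones in a cycle of constraints $x_j+(1-x_{j+1})\ge1$. Two clones differ by at most the total shortfall on their cycle. So resetting all clones to the value of the first one multiplies $\viol$ by at most $Q^{O(1)}$. The \textsc{No} case now follows from \eqref{eq:nocase}.
\end{proof}

\section{Learning Gaussian mixtures}\label{sec:alg}

\subsection{Notation}
In this section $d\ge1$ is fixed, $f$ is a mixture of $k$ axis-aligned Gaussians, and we assume without loss of generality that $\eps\le2^{-d}/3$. A \emph{grid Gaussian} is an axis-aligned Gaussian whose standard deviations $\sigma_i$ are integer powers of two and whose means $\mu_i$ are multiples of $\sigma_i/L$. Set
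\[ k_1=k(2L^2+1)^d,\qquad J=\lceil3k_1/\eps^3\rceil. \]
By Lemma~\ref{lem:grid}, we can choose an integer $L=O(\sqrt{\log(k/\eps)})$ so that some nonnegative combination $g^*=\sum_Gx^*_GG$ of at most $k_1$ grid Gaussians has $\norm{g^*-f}_1\le1/J$.

We discretize as in \citet{BSZ15}. Each axis is partitioned into $J$ intervals, and a \emph{cell} is a product of such intervals. A grid Gaussian is \emph{good} if each of its marginals gives mass at most $\eps^2$ to each interval. For good $G$, let $B_G$ be the union of the cells whose $i$th side, for every $i$, meets $[\mu_i-\sigma_i,\mu_i+\sigma_i]$ and has length at least $\sigma_i\eps^2/J$.

\subsection{Algorithm}
The mass of $B_G$ bounds the weight that $G$ can have in $g^*$. Lemma~\ref{lem:overlap} shows that each cell lies in at most $D=O(\log^{3d/2}(k/\eps))$ of the sets $B_G$. We can thus round a linear program by thresholding, as \citet{Hoch82} does for set cover with bounded frequency.

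\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
procedure \textsf{Fit}$(k,\eps)$
\begin{enumerate}
\item Draw $\poly(J)$ samples, and cut each axis into $J$ intervals at the empirical quantiles.
\item From $\poly(J)$ fresh samples, compute the empirical mass $\hat f(S)$ of every cell $S$.
\item List the good Gaussians $G$, and set $c_G=2^{d+1}\hat f(B_G)$.
\item Find $y\ge0$ with $\sum_Gy_G\le k_1$ and $\sum_S\big|\sum_Gy_Gc_GG(S)-\hat f(S)\big|\le2\eps$.
\item Output $\sum_{G:\,y_G\ge\eps/D}y_Gc_GG$, normalized to have mass one.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Running time.}
The proof of Lemma~\ref{lem:overlap} lists $O(DJ^d)$ candidates that include all good Gaussians. Step 4 is then a linear program of size $\poly(k/\eps)$. Computing Gaussian masses to inverse polynomial accuracy affects only the constants below.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:overlap}
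Every good $G$ has $G(B_G)\ge2^{-d}$. Every cell lies in $B_G$ for at most $D=O(\log^{3d/2}(k/\eps))$ good Gaussians $G$.
\end{lemma}
\begin{proof}
The $i$th marginal gives mass more than $0.68$ to $[\mu_i-\sigma_i,\mu_i+\sigma_i]$, and total mass at most $\eps^2$ to the intervals shorter than $\sigma_i\eps^2/J$. This proves the first claim. An interval longer than $\sigma_i$ that meets $[\mu_i-\sigma_i,\mu_i+\sigma_i]$ has mass more than $0.13>\eps^2$. So if a cell of $B_G$ has $i$th side of length $\ell$, then $\ell\le\sigma_i\le\ell J/\eps^2$. Given the cell, this leaves $O(\log(k/\eps))$ choices of $\sigma_i$, and for each of them at most $3L+1$ choices of $\mu_i$.
\end{proof}

\begin{theorem}\label{thm:alg}
With probability at least $0.99$, \textsf{Fit} returns a mixture of $O\big(\frac k\eps\log^{5d/2}\frac k\eps\big)$ axis-aligned Gaussians at $\ell_1$ distance $O(\eps)$ from $f$.
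\end{theorem}
\begin{proof}
By the Dvoretzky--Kiefer--Wolfowitz inequality and Chernoff bounds, with probability $0.99$ every interval has marginal mass at most $2/J$ under $f$, and $\sum_S|\hat f(S)-f(S)|\le1/J$.

Call $G$ \emph{heavy} if $x^*_G\ge\eps/k_1$. Let $g'$ be the part of $g^*$ formed by heavy terms, so that $\norm{g'-f}_1\le\eps+1/J$. A heavy $G$ gives each interval marginal mass at most $3/(Jx^*_G)\le\eps^2$, so it is good. Moreover,
\[ 2^{-d}x^*_G\le g^*(B_G)\le\hat f(B_G)+2/J\le\hat f(B_G)+2^{-d-1}x_G^*, \]
and so $x^*_G\le c_G$. Hence Step 4 is feasible: take $y_G=x^*_G/c_G\le1$ for heavy $G$, and $y_G=0$ otherwise.

Let $y$ be any feasible point, and put $g=\sum_Gy_Gc_GG$. Then $\sum_S|g(S)-g'(S)|\le4\eps$. Both $g$ and $g'$ are combinations of good Gaussians with total weight $O(1)$. Lemma~\ref{lem:flat} therefore gives $\norm{g-g'}_1=O(\eps)$. Step 5 keeps at most $k_1D/\eps$ terms. The terms it discards have total weight at most $(\eps/D)\sum_Gc_G\le2^{d+1}\eps$, by Lemma~\ref{lem:overlap}. Normalizing adds $O(\eps)$ to the error.
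\end{proof}

\section{Lower bounds}\label{sec:lower}
We now prove the main result.

\begin{theorem}\label{thm:gap}
There is a constant $C$ such that the following holds for every fixed $d\ge4$, with $\alpha_d=(d-2)/(d+C)$. A randomized polynomial time reduction maps an \textsc{Exact Cover} instance of size $n$ to numbers $k,\eps$ and a probability density $f$ on $\rr^d$. Here $n\le1/\eps\le\poly(n)$ and $k\le\poly(n)$, and $f$ is an explicit combination of $\poly(n)$ indicators of unit cubes.
\begin{itemize}
\item \textsc{Yes} case: $f$ is within $n^{-\omega(1)}$ in $\ell_1$ of a mixture of $k$ axis-aligned Gaussians.
\item \textsc{No} case: with probability $0.99$, $f$ is at $\ell_1$ distance more than $3\eps$ from every mixture of at most $k/\eps^{\alpha_d}$ unimodal densities.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:learn}
Fix $d\ge4$ and a family of unimodal densities that can be evaluated in polynomial time, such as all Gaussians. Suppose a $\poly(k,1/\eps)$ time algorithm, given samples from any mixture of $k$ axis-aligned Gaussians in $\rr^d$, outputs with probability $2/3$ a mixture of at most $k/\eps^{\alpha_d}$ members of the family within $\ell_1$ distance $\eps$. Then $\NP=\RP$.
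\end{corollary}

Here an algorithm is a randomized Turing machine that reads polynomially many bits of each sample.

\begin{proof}
We use the standard passage from a gap problem to learning \citep{PV88}. Run the learner, for its time bound, on samples from $f$. In the \textsc{Yes} case the joint law of these samples is within $o(1)$ of that of samples from a true mixture. If the output is a mixture $g$ of the permitted size, estimate $\norm{f-g}_1=2\,\E_{x\sim f}(1-g(x)/f(x))_+$ to within $\eps/2$ by sampling. Accept if the estimate is at most $2\eps$. We accept with probability at least $2/3-o(1)$ in the \textsc{Yes} case and at most $0.01+o(1)$ in the \textsc{No} case. So $\NP\subseteq\mathcal{BPP}$, which implies $\NP=\RP$ \citep{Ko82}.
\end{proof}

\subsection{Outline}
A learner with spare components can cut a component into pieces. This breaks any gadget that relies on one long component to carry information. Our gadgets are instead repeated throughout a large cube, so that cutting them everywhere is far too expensive.

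The basic gadget is the union of the three coordinate planes of a three-dimensional grid, with the origin removed. It has two partitions into axis-parallel lines, and their convex combinations represent a variable in $[0,1]$. A line shared by several gadgets represents a constraint. A constraint on three literals needs three coordinate planes through one line, which is why we need $d\ge4$. Encoding a linear program in an array in this way is similar in spirit to the universality theorem of \citet{DO06} for transportation polytopes.

To charge for the counted variables, we alternate between two slightly different arrays along the first axis. Lines must be cut at the interfaces exactly where a counted variable is nonzero, and these cuts dominate the number of components. Finally, the zeros of the density force every unimodal component to behave like a few axis-parallel lines.

\subsection{From systems to arrays}\label{sec:arrays}
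Let $\Sigma=\{0,1,\dots,q\}$, and call the letter $0$ \emph{blank}. A \emph{line} of direction $i$ in $\Sigma^d$ is obtained by fixing all coordinates except the $i$th. A \emph{plane} is obtained by fixing all but two.

A \emph{switch} $\sigma$ has a center $c\in[q]^d$ and a cyclically ordered triple $(i,j,l)$ of distinct directions. Its \emph{planes} are the three planes through $c$ whose directions lie in the triple. Let $\Gamma_\sigma$ be the indicator of their union with $c$ removed. Let $R_\sigma(i,j)$ be the indicator of
\[ \{z:\ z_j\ne c_j,\ \ z_a=c_a\text{ for all }a\notin\{i,j\}\}, \]
which is a disjoint union of lines of direction $i$. Then
\[ \Gamma_\sigma=R_\sigma(i,j)+R_\sigma(j,l)+R_\sigma(l,i)=R_\sigma(j,i)+R_\sigma(l,j)+R_\sigma(i,l). \]
Given a \emph{state} $h\in[0,1]$, put $h_\sigma(i,j)=h_\sigma(j,l)=h_\sigma(l,i)=h$, and give the three reversed pairs the value $1-h$. For every state, summing over the six ordered pairs gives
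\begin{equation}\label{eq:switch}
\Gamma_\sigma=\sum_{(i',j')}h_\sigma(i',j')\,R_\sigma(i',j').
\end{equation}

\paragraph{The network.}
Fix a covering system with $N$ variables. We build a bipartite graph of switches and \emph{junctions}, and choose the centers afterwards. A junction has a direction $i$ and a demand $b$. An edge from it to a switch $\sigma$ is labeled by a pair $\{i,j\}$ from the triple of $\sigma$, and \emph{supplies} $h_\sigma(i,j)$. The junction asks for a total supply of at least $b$.

Each variable $v$ becomes a switch with triple $(1,2,3)$ and state $x_v$. Each constraint becomes a junction of direction $1$ with the same demand. These nodes are the \emph{terminals}.

Suppose the $a$th literal of a constraint belongs to $v$. Choose an ordered pair $(i_1,i_0)$ for which $h_v(i_1,i_0)$ is that literal. We use different unordered pairs for different occurrences of $v$, and we use $(3,1)$ if $v$ is counted. Extend it to a sequence $i_0,i_1,\dots,i_{2\ell+1}$ of length $O(1)$ that contains every direction, has any three consecutive terms distinct, and ends with $i_{2\ell}=a+1$, $i_{2\ell+1}=1$. This is possible for $d\ge4$, since the pattern $1,2,3,4,2,1$ reverses a step and the pattern $1,2,3,1,2$ changes the parity of the length.

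Join the two terminals by a path $\nu_0,\dots,\nu_{2\ell+1}$, called a \emph{wire}, in which the edge $\nu_t\nu_{t+1}$ has label $\{i_t,i_{t+1}\}$. An inner node $\nu_t$ is a junction of direction $i_t$ and demand $1$ if $t$ is odd, and a switch with triple $(i_{t-1},i_t,i_{t+1})$ if $t$ is even. An inner switch with state $h$ supplies $h$ backward and $1-h$ forward. So the inner junctions say exactly that the forward supply, which starts as the value of the literal, never increases along the wire.

The network has $O(N)$ nodes, and the labels of the edges at any one node are distinct.

\begin{lemma}\label{lem:place}
For some $q=O(N^{9/(d-3)})$, we can efficiently assign a center in $[q]^d$ to every node so that:
\begin{enumerate}
\item the centers of adjacent nodes differ exactly in the two coordinates of the edge label;
\item the centers of distinct nonadjacent nodes differ in at least three coordinates;
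\item the centers of distinct variables differ in at least four coordinates.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the terminals and the wires \emph{objects}. In the graph that joins each wire to its two terminals, all degrees are at most three. Color the objects with $O(1)$ colors so that any two within distance four get different colors. Let $d_0=\lfloor(d-4)/9\rfloor$. Give the objects distinct polynomials of degree at most $d_0$ over a prime field with more than $d$ elements and size $O(N^{1/(d_0+1)})=O(N^{9/(d-3)})$. The $a$th \emph{mark} of an object is its color together with the value of its polynomial at $a$.

Nonblank letters are pairs consisting of a mark and a counter of size $O(1)$. Coordinate $a$ of a terminal is its $a$th mark with counter $0$. Now take an inner node of a wire. If no earlier label on the wire contains $a$, the node copies coordinate $a$ from the first terminal. If no later label contains $a$, it copies it from the last terminal. These cases are exclusive, because every direction occurs. Otherwise it uses the $a$th mark of the wire, and the counter is the number of earlier labels containing $a$.

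Along a wire, coordinate $a$ changes exactly at the labels containing $a$, and it never returns to an old value. This proves (1). It also proves (2) for two nodes on one wire, since consecutive labels cover three directions. Now take two nodes with no common wire, and choose a wire through each. If these wires share a terminal, the five objects involved have different colors. The nodes then agree only in coordinates that both copy from the shared terminal. This excludes the three or more directions in the labels of the two wires at that terminal. If the wires share no terminal, the nodes take their marks from disjoint sets of three objects, so they agree in at most $9d_0\le d-4$ coordinates. Finally, two variables agree in at most $d_0$ coordinates, which gives (3).
\end{proof}

\paragraph{The arrays.}
For a junction $J$ of direction $i$ and demand $b_J$, let $\ell_J$ be the line of direction $i$ through its center. Define $F_0:\Sigma^d\to\mathbb Z_{\ge0}$ by
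\[ F_0=\Big(\sum_\sigma\Gamma_\sigma-\sum_Jb_J\ones_{\ell_J}\Big)_+. \]
Define $F_1$ in the same way, with the same centers, after changing the triple of every counted variable from $(1,2,3)$ to $(1,4,3)$. The only edge at such a variable supplies $h_v(3,1)=x_v$ in both versions.

Lemma~\ref{lem:place} has the following consequences in both versions. No plane of a switch contains the center of another switch. So a plane belongs to at most one switch, and $F_0,F_1\le d^2$. The lines $\ell_J$ are distinct. The line $\ell_J$ lies in a plane of $\sigma$ only if $J$ and $\sigma$ are adjacent, and in that case it is one of the lines of $R_\sigma(i,j)$, where $\{i,j\}$ is the label. Also, centers have no blanks. So if a point lies on a plane of a switch or on a line $\ell_J$, then each of its blank coordinates is a direction of that plane or line.

\begin{lemma}\label{lem:zeros}
Both arrays vanish at all points with three or more blanks. Every plane contains a point where both arrays vanish. If $c$ is the center of a counted variable, then $F_1(0,0,c_3,\dots,c_d)=0$.
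\end{lemma}
\begin{proof}
A point with three blanks lies on no plane of a switch. If a plane belongs to a switch in either version, then both arrays vanish at the center of that switch. If it belongs to no switch in a given version, then that array vanishes at the point of the plane whose two free coordinates are blank. This applies to $F_1$ and the plane through $c$ with directions $1,2$.
\end{proof}

\begin{lemma}\label{lem:array-yes}
Suppose $\viol(x)=0$. Then there are nonnegative weights $u^0,u^1$ on lines with
\[ F_0=\sum_\ell u^0_\ell\ones_\ell+\sum_{\text{counted }v}x_vR_v(1,2),\qquad F_1=\sum_\ell u^1_\ell\ones_\ell+\sum_{\text{counted }v}x_vR_v(1,4). \]
The weights are supported on lines inside planes of switches, and $u^0_\ell=u^1_\ell$ whenever $\ell$ has direction $1$.
\end{lemma}
\begin{proof}
Choose the inner states so that every wire passes its literal forward unchanged. Expand each $\Gamma_\sigma$ into lines by \eqref{eq:switch}. The coefficient of $\ell_J$ is the total supply of $J$, so it stays nonnegative when $b_J$ is subtracted. Now set aside the terms $x_vR_v(1,2)$, or $x_vR_v(1,4)$, of the counted variables. They contain no line $\ell_J$. The only other term of direction $1$ at a counted variable is $(1-x_v)R_v(1,3)$, which is the same in both versions.
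\end{proof}

The \emph{test line} of a counted variable with center $c$ is the line of direction $1$ through $(0,0,c_3,\dots,c_d)$.

\begin{lemma}\label{lem:array-no}
Let $u$ be any nonnegative weights on lines, and let $E=\sum_z|F_0(z)-\sum_{\ell\ni z}u_\ell|$. Then some $x\in[0,1]^N$ has $\viol(x)=O(qE)$, and each counted $x_v$ is at most the weight of its test line.
\end{lemma}
\begin{proof}
For a switch $\sigma$ with center $c$, let $E_\sigma$ be the total error at the points obtained by blanking one, two or three coordinates of $c$. Centers of switches differ pairwise in at least three coordinates, so each point arises from at most $q$ switches. Thus $\sum_\sigma E_\sigma\le qE$.

Let $i,j,l$ be the directions of $\sigma$ in any order. Let $u_\sigma(i,j)$ be the weight of the line of direction $i$ through the point obtained from $c$ by blanking coordinate $j$. At the point with $i$ and $j$ blanked, $F_0=1$. Every line through this point in a direction other than $i,j$ contains a point with three blanks, so its weight is at most the error there. Hence
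\[ |u_\sigma(i,j)+u_\sigma(j,i)-1|\le E_\sigma. \]
The point with only $j$ blanked lies on no plane of another switch, since that plane would contain $c$. So $F_0\le1$ there, and
\[ u_\sigma(i,j)+u_\sigma(l,j)\le1+E_\sigma. \]
Together these give $u_\sigma(i,j)\le u_\sigma(j,l)+2E_\sigma$. Going around the cycle, we find that $u_\sigma(i,j)$, $u_\sigma(j,l)$ and $u_\sigma(l,i)$ agree up to $O(E_\sigma)$. Give the switch with triple $(i,j,l)$ the state $\min(1,u_\sigma(i,j))$. Then $h_\sigma$ and $u_\sigma$ agree up to $O(E_\sigma)$ on all six ordered pairs. This defines $x$, and $x_v\le u_v(1,2)$ is the claimed bound for counted variables.

Let $J$ be a junction of direction $i$, and let $z$ be the point of $\ell_J$ with $z_i=0$. Then $F_0(z)=\deg(J)-b_J$. For an edge from $J$ to $\sigma$ with label $\{i,j\}$, the line of direction $j$ through $z$ has weight $u_\sigma(j,i)=1-h_\sigma(i,j)\pm O(E_\sigma)$. These lines are distinct for distinct edges. So the supply of $J$ falls short of $b_J$ by at most the error at $z$ plus $O(\sum_{\sigma\sim J}E_\sigma)$. The shortfalls of all junctions therefore sum to $O(qE)$. The shortfall of an original constraint is at most the sum of the shortfalls of the junctions on its wires.
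\end{proof}

\subsection{From arrays to densities}
Let $p=20q$. Let $\Lambda$ be a multiple of $p$, to be chosen later, and put $m=2Np\Lambda$ and $\Omega=[0,m)^d$. From now on a \emph{cell} is a half-open unit cube of the integer grid in $\Omega$. A \emph{tube} of direction $i$ is a full row of $m$ cells in that direction.

Divide each axis into \emph{periods} of length $p$. Products of periods are called \emph{blocks}, and there are $V=(m/p)^d$ of them. Also divide $\Omega$ along the first axis into slabs of width $\Lambda$, called \emph{zones}, which alternate between type $0$ and type $1$.

Consider the word of length $p$ in which each of $1,\dots,q$ is followed by $19$ blanks. In every period of every axis, write an independent, uniformly random cyclic shift of this word, one letter per unit interval. Let $\omega_i(t)$ be the letter at position $t$ of axis $i$. Define the unnormalized density
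\[ f(x)=F_\zeta\big(\omega_1(x_1),\dots,\omega_d(x_d)\big)\qquad\text{for $x$ in a zone of type $\zeta$}, \]
with $f=0$ outside $\Omega$. Let $Z=\{x\in\Omega:f(x)=0\}$. A plane of a switch accounts for $p^2$ cells of each block, so $0<\norm f_1=O(VNp^2)$.

An interval of length $20$ meets at most two periods, so its nonblank part has length at most $2$. Hence
\begin{equation}\label{eq:blank}
\text{at most a fifth of any interval of length at least $20$ is nonblank.}
\end{equation}

\begin{lemma}\label{lem:boxes}
In the \textsc{Yes} case of Theorem~\ref{thm:system}, $f$ is a nonnegative combination of indicators of $O(k_0)$ boxes, where $k_0=sVp/\Lambda$.
\end{lemma}
\begin{proof}
Pull the decompositions of Lemma~\ref{lem:array-yes} back to $\Omega$. A tube of direction $1$ has the same weight in all zones, and any other tube lies in a single zone. So the terms $u^0,u^1$ need one box per tube of nonzero weight. The number of such tubes is $O(Np)(m/p)^{d-1}=O(Vp/\Lambda)$. Each of the at most $s$ remaining terms needs at most $(m/p+1)(m/p)^{d-2}$ boxes in each of the $m/\Lambda$ zones, and so at most $2Vp/\Lambda$ boxes in all.
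\end{proof}

The random shifts ensure that a long segment can avoid $Z$ only by following an axis. For $v\in\rr^d$, let $v_{(1)}\ge v_{(2)}\ge\cdots$ be the absolute values of its coordinates in decreasing order.

\begin{lemma}\label{lem:segments}
For some $K$ with $2p\le K=O(p^4\log m)$, the following holds with probability $0.99$. Let
\[ \rho(v)=\max\Big\{\frac{v_{(3)}}{20},\ \frac1{20d}\min\Big(\frac{v_{(1)}}K,\frac{v_{(2)}}{2p}\Big)\Big\}. \]
Every segment $[x,x+v]\subseteq\Omega$ with $\rho(v)\ge1$ has at least a $1/(180dp^2)$ fraction of its length in $Z$.
\end{lemma}
\begin{proof}
Let $n_0=O(p^2\log m)$ be a large enough integer, and put $K=2n_0p^2$. We first show that with probability $0.99$:
\begin{itemize}
\item[$(*)$] for all $i\ne j$ and $a,b\in\Sigma$, every segment with $|v_i|\ge K$ and $|v_j|\ge2p$ has $(\omega_i,\omega_j)=(a,b)$ on at least a $1/(9p^2)$ fraction of its length.
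\end{itemize}
Suppose first that $|v_j|\le n_0p$. An interval of length $t\ge2p$ contains at least $t/(3p)$ whole periods. So the segment spends at least a $1/(3p)$ fraction of its length crossing whole unit intervals with $\omega_j=b$. During each crossing, coordinate $i$ moves by at least $2p$, so $\omega_i=a$ on at least a $1/(3p)$ fraction of the crossing.

Suppose next that $|v_j|>n_0p$. For $\theta\in[0,1)$, consider the points $x+(t+\theta)v/n_0$ with $t=0,\dots,n_0-1$. They lie in distinct periods on both axes. Each therefore reads $(a,b)$ with probability at least $1/p^2$, independently of the others. By a Chernoff bound, at least $n_0/(2p^2)$ of them do so, except with probability $e^{-n_0/(8p^2)}$. This event depends only on two sequences of the form $(\lfloor y+ty'\rfloor)_{t<n_0}$. Such a sequence is determined by the position of $(y,y')$ in an arrangement of $n_0(m+1)$ lines, so there are $O((n_0m)^4)$ pairs of sequences. A union bound over these pairs and over $i,j,a,b$, followed by averaging over $\theta$, proves $(*)$.

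Now let $\rho(v)\ge1$. If $v_{(3)}\ge20$, then by \eqref{eq:blank} three coordinates are blank on at least $2/5$ of the segment, and $f$ vanishes there. Otherwise, cut the segment into at most $20d$ pieces, on each of which the $d-2$ slowest coordinates have constant letters. These letters determine a plane of $\Sigma^d$. The longest piece satisfies the hypothesis of $(*)$ in the two remaining coordinates. Apply $(*)$ to a common zero of $F_0$ and $F_1$ in that plane, which exists by Lemma~\ref{lem:zeros}.
\end{proof}

\subsection{Proof of soundness}
The next lemma extracts a sparse approximate solution from any small mixture that is close to $f$.

\begin{lemma}\label{lem:sound}
Assume the conclusion of Lemma~\ref{lem:segments}, and let $0<\eta<1$. Let $g$ be a sum of $k'$ unimodal functions with $\norm{f-g}_1\le\eta\norm f_1$, and suppose that
\begin{equation}\label{eq:room}
k'(K^d+p/\eta)\le\eta V.
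\end{equation}
Then there are $x\in[0,1]^N$ and a set $S$ of $O(k'\Lambda/(pV))$ counted variables such that
\[ \viol(x)+\sum_{\text{counted }v\notin S}x_v=O(\eta Np^5). \]
\end{lemma}
\begin{proof}
Put $\Delta=\eta VNp^2$ and $T=\lceil1/\eta\rceil$. Then $g(Z)\le\norm{f-g}_1=O(\Delta)$ and $\norm g_1/T=O(\Delta)$.

\medskip\noindent\emph{Step 1: each component lives on a few tubes.}
Let $G$ be a component, and let $c$ maximize it on the closure of $\Omega$. By Lemmas~\ref{lem:segments} and~\ref{lem:radial},
\begin{equation}\label{eq:far}
G\big(\{x\in\Omega:\rho(x-c)\ge2\}\big)=O(p^2)\,G(Z).
\end{equation}
If $v=x-c$ has $\rho(v)<2$, then $v_{(3)}<40$, and either $v_{(1)}<40dK$ or $v_{(2)}<80dp$.

Let the \emph{core} of $G$ consist of the cells within $\ell_\infty$ distance $100dK$ of $c$. Let \emph{arm $i$} of $G$ consist of the tubes of direction $i$ that contain a point $x$ with the following property: the numbers $|x_j-c_j|$, $j\ne i$, are all below $80dp$, and all but one of them are below $40$. The core and the arms cover $\{x\in\Omega:\rho(x-c)<2\}$, and different arms overlap only inside the core. Each arm is a union of $O(1)$ \emph{strips}, where a strip consists of $O(p)$ tubes that are consecutive in one coordinate $j\ne i$ and agree in the others.

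\medskip\noindent\emph{Step 2: the arms are almost constant along their direction.}
Let $X$ be the union of all cores and, for every component and every tube in its arms, the $O(T)$ exceptional cells given by Lemma~\ref{lem:tube}. By \eqref{eq:room}, $X$ has $O(\eta V)$ cells. Since $f\le d^2$, we get $g(X)\le f(X)+\norm{f-g}_1=O(\Delta)$.

For a cell $z$, let $U_i(z)$ be the sum of $G(z)$ over the components $G$ whose arm $i$ contains $z$. Summing \eqref{eq:far} over the components gives
\begin{equation}\label{eq:fit}
\sum_z\Big|f(z)-\sum_iU_i(z)\Big|\le\norm{f-g}_1+d\,g(X)+O(p^2)\,g(Z)=O(p^2\Delta).
\end{equation}
Summing Lemma~\ref{lem:tube} over the components and the tubes in their arms gives
\begin{equation}\label{eq:smooth}
\sum_i\sum_z|U_i(z+e_i)-U_i(z)|=O\big(g(X)+\norm g_1/T\big)=O(\Delta),
\end{equation}
where the inner sum is over pairs of neighboring cells $z,z+e_i$ of $\Omega$.

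\medskip\noindent\emph{Step 3: a component serves few counted variables, in few blocks.}
In each period of each axis, \emph{designate} the first position of each letter of $\Sigma$. Every block then has one designated cell for each point of $\Sigma^d$. A \emph{test cell} of a counted variable with center $c'$ is a designated cell that reads $(0,0,c'_3,\dots,c'_d)$. A \emph{test tube} is a tube of direction $1$ through a test cell. It has one test cell in each block that it meets.

Arm $1$ of a component contains only $O(1)$ test tubes. Indeed, a strip fixes all but at most one of the coordinates $3,\dots,d$. By Lemma~\ref{lem:place}(3), two variables differ in at least two of these coordinates. So the test tubes in a strip all belong to one variable. They occur once per period, and a strip meets $O(1)$ periods.

Fix a component $G$ and a test tube $\tau$ in its arm $1$. By Lemma~\ref{lem:zeros}, $f$ vanishes on $\tau$ wherever the zone has type $1$ and $\omega_1$ is blank. By \eqref{eq:blank}, a segment in $\tau$ with $|v_1|=2\Lambda$ therefore has at least a $1/2-1/5$ fraction of its length in $Z$. Apply Lemma~\ref{lem:radial} on $\tau$ with the function $|v_1|/(2\Lambda)$. It shows that outside a run of $O(\Lambda)$ consecutive cells, $G$ has mass $O(G(Z\cap\tau))$ in $\tau$. \emph{Mark} the test cells in this run.

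After doing this for all $G$ and $\tau$, we have marked $O(k'\Lambda/p)$ test cells. The sum of $U_1$ over the unmarked test cells is $O(g(Z))=O(\Delta)$.

\medskip\noindent\emph{Step 4: choosing a block.}
Fix a block of type $0$. For a line $\ell\subseteq\Sigma^d$ of direction $i$, take its point with blank $i$th coordinate, and let $u_\ell$ be the value of $U_i$ at the corresponding designated cell. The error $E$ of Lemma~\ref{lem:array-no} is at most the contribution of this block to \eqref{eq:fit}, plus $q+1$ times its contribution to \eqref{eq:smooth}. So these errors sum to $O(p^2\Delta)$ over the $V/2$ blocks of type $0$.

By Markov's inequality, some block of type $0$ has all three of the following properties: $E=O(\eta Np^4)$; it has $O(k'\Lambda/(pV))$ marked test cells; and $U_1$ sums to $O(\eta Np^2)$ over its unmarked test cells. Take $x$ from Lemma~\ref{lem:array-no}, and let $S$ consist of the variables whose test cell in this block is marked. The weight of a test line is the value of $U_1$ at its test cell, so the lemma follows.
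\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Theorem~\ref{thm:system} with $r=d$. Since $N\le Q^{3d+C_1}$, Lemma~\ref{lem:place} gives $p=O(Q^{C_2})$ with $C_2=9(12+C_1)$. Set
\[ C=2C_1+5C_2+1,\qquad \eps=Q^{-(d+C)},\qquad \Lambda=pQ^{A}, \]
where $A$ is a large integer depending only on $d$. Output $f/\norm f_1$, which is specified on $m^d=\poly(n)$ cells. Recall that $n$, and hence $Q$, may be assumed large in terms of $d$.

In the \textsc{Yes} case, Lemma~\ref{lem:boxes} writes this density as a mixture of $O(k_0)$ uniform distributions on boxes. Apply Lemma~\ref{lem:llm} to each box with $\delta=e^{-\log^2Q}=n^{-\omega(1)}$. This gives a mixture within $O(\delta)$ that has at most $k:=k_0\lceil\log^{4d+1}Q\rceil$ axis-aligned Gaussians.

In the \textsc{No} case, assume the conclusion of Lemma~\ref{lem:segments}. Suppose that some mixture of $k'$ unimodal densities is within $\eta=3\eps$ of $f/\norm f_1$, where
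\[ k'\le k/\eps^{\alpha_d}=kQ^{d-2}\le k_0Q^{d-3/2}=sVQ^{d-3/2-A}. \]
The numbers $s$, $p$, $K$ and $1/\eta$ are bounded by powers of $Q$ that do not depend on $A$, because $\log m\le Q$ for large $Q$. So \eqref{eq:room} holds if $A$ is large enough. Lemma~\ref{lem:sound} gives $x$ and $S$ with $|S|=O(sQ^{d-3/2})\le sQ^{d-1}$ and
\[ \viol(x)+\sum_{\text{counted }v\notin S}x_v=O(\eps Np^5)=O(sQ^{-C_1-1})<sQ^{-C_1}. \]
This contradicts Theorem~\ref{thm:system}.
\end{proof}

\appendix
\section{Auxiliary lemmas}
The first two lemmas are the only facts about unimodal functions used in the lower bound.

\begin{lemma}\label{lem:radial}
Let $G$ be unimodal, let $B$ be a box, and let $c$ maximize $G$ on the closure of $B$. Let $\rho:\rr^d\to[0,\infty)$ be continuous, with $\rho(tv)=t\rho(v)$ for $t>0$. Suppose every segment $[x,x+v]$ in the interior of $B$ with $\rho(v)=1$ has at least a $\beta$ fraction of its length in a Borel set $Z$. Then
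\[ G\big(\{x\in B:\rho(x-c)\ge2\}\big)\le2^{d-1}\beta^{-1}G(Z\cap B). \]
\end{lemma}
\begin{proof}
Take a ray $c+tv$ with $\rho(v)=1$ that enters the interior of $B$. While it stays in $B$, the function $\psi(t)=G(c+tv)$ is nonincreasing. So for every $t\ge2$ with $c+tv$ in the interior,
\[ \beta\,\psi(t)\,t^{d-1}\le2^{d-1}\int_{t-1}^t\psi(y)\,y^{d-1}\,\ones_Z(c+yv)\,dy. \]
Integrate over $t$, and then over the rays in polar coordinates.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $G$ be unimodal, let $z_1,\dots,z_m$ be the cells of a tube $\tau$ in order, and let $T\ge1$ be an integer. There is a union $X$ of at most $2T+3$ of these cells such that
\[ \sum_t|G(z_{t+1})-G(z_t)|=O\big(G(X)+G(\tau)/T\big). \]
\end{lemma}
\begin{proof}
Let $c$ maximize $G$ on the closure of $\tau$, and suppose it lies in the closure of $z_{t_0}$. Let $X$ consist of the cells with $|t-t_0|\le T+1$. Let $\phi(y)$ be the integral of $G$ over the cross-section of $\tau$ at distance $y>0$ beyond $c$. Contraction toward $c$ by the factor $y/(y+1)$ maps the section at $y+1$ into the section at $y$, and it does not decrease $G$. Hence $\phi(y+1)\le(1+1/y)^{d-1}\phi(y)$. It follows that $G(z_{t+1})\le(1+O(1/T))G(z_t)$ for $t\ge t_0+T+1$. The total variation of a nonnegative sequence is at most its first term plus twice the sum of its increases. This bounds the terms to the right of $X$. The left side is symmetric, and the terms within $X$ sum to at most $2G(X)$.
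\end{proof}

\begin{lemma}[{\citealp[Section 2.2]{LLM22}}]\label{lem:llm}
For $0<\delta<0.1$, the uniform density on an interval is within $O(\delta)$ in $\ell_1$ of a mixture of $O(\log^2(1/\delta))$ Gaussians. By taking products, the uniform density on a box in $\rr^d$ is within $O(\delta)$ of a mixture of $O(\log^{2d}(1/\delta))$ axis-aligned Gaussians.
\end{lemma}

In its original form, this result gives a nonnegative combination of $O(\log^2(1/\delta))$ Gaussians that is at most $1+\delta$ everywhere and at least $1-\delta$ on $[-1,1]$. Each Gaussian has the interval of $10\sqrt{\log(1/\delta)}$ standard deviations about its mean inside $[-1-\delta,1+\delta]$. The $\ell_1$ bound follows on normalizing.

\begin{lemma}\label{lem:grid}
Every axis-aligned Gaussian is within $O(e^{-\Omega(L^2)})$ in $\ell_1$ of a nonnegative combination of at most $(2L^2+1)^d$ grid Gaussians.
\end{lemma}
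\begin{proof}
It suffices to treat $d=1$ and take products. Rescale by a power of two so that $2\le\sigma<4$. Writing $N(\mu,\sigma^2)$ for the Gaussian density, we have
\[ N(\mu,\sigma^2)(x)=\int N(\mu,\sigma^2-1)(y)\,N(y,1)(x)\,dy. \]
For fixed $x$, the integrand is a multiple of a Gaussian density in $y$ with variance at least $3/4$. By Poisson summation, its Riemann sum over $y\in\mathbb Z/L$ has relative error $O(e^{-\Omega(L^2)})$. The terms with $|y-\mu|>L$ have total weight $O(e^{-\Omega(L^2)})$, and at most $2L^2+1$ terms remain.
\end{proof}

The last lemma is due to \citet{BSZ15}. We include a short proof that also covers unbounded cells.

\begin{lemma}\label{lem:flat}
In the notation of Section~\ref{sec:alg}, let $G$ be good. Let $\bar G$ be the average of $G$ on each bounded cell, and zero on the unbounded cells. Then $\norm{G-\bar G}_1=O(\eps)$.
\end{lemma}
\begin{proof}
Both functions are products, so it suffices to treat the standard normal density on the line. An interval of length at most $\eps$ contributes at most $\eps$ times the oscillation of $G$ on it, and these contributions sum to $O(\eps)$. A longer interval contributes at most twice its mass. Since that mass is at most $\eps^2$, the interval contains a point where $G\le\eps$. So all but two of the long intervals lie in the region $\{G\le\eps\}$, which has mass $O(\eps)$.
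\end{proof}

\end{document}
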